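\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}

\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\DT}{\mathsf{D}}
\newcommand{\NC}{\mathsf{N}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cube}{\{0,1\}^n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Local certificates for majority with sublogarithmic overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of certifying that the majority of $n$ bits equals one, using a string of advice and a list of checks, each of which reads at most $k$ bits. If majority is instead computed as a composition of functions of $k$ bits, then for $k\le n^{1-\varepsilon}$ their number is known to exceed $n/k$ by a factor of order $\log k$. We show that this lower bound does not extend to certificates. Every symmetric function has unambiguous certificates for which both the advice length and the number of checks are at most $(n/k)(\log k)^{1/2+o(1)}+O(\log k)$. We prove that the exponent $1/2$ is optimal for majority when $120\sqrt{\log k}\le n/k\le 2^{\sqrt{\log k}}$. We also find the optimal trade-off between advice and checks, up to constant factors, in a range that includes $k\geq n^{1-\varepsilon}$ when the number of checks is a fixed multiple of $n/k$. For larger $n/k$, the optimality of the exponent is proved only under a structural assumption on the checks.
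\end{abstract}

\section{Introduction}

Counting by local means, that is, determining a function of the number of ones among $n$ bits from tests that each read at most $k$ of them, is a basic task in complexity theory. It underlies the classical constructions of shallow circuits for the majority function $\MAJ_n$, and it is closely tied to the lower bounds for branching programs of \citet{AM} and \citet{BPRS}. Order $n/k$ tests are needed just to read the input. The obvious method splits the input into blocks of $k$ bits and spells out the weight of each block, so it uses order $(n/k)\log k$ binary tests. The ratio of the cost to $n/k$ is called the \emph{overhead}.

\citet{LRT} proved that the obvious method is optimal when the tests are fixed in advance. If $\MAJ_n=h(g_1,\ldots,g_m)$, where each $g_j$ is a Boolean function of at most $k$ variables, then
\begin{equation}\label{lrt}
m=\Omega\Big(\frac nk\,\min\Big\{\log k,\ \log\frac nk\Big\}\Big).
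\end{equation}
They proposed extending the lower bound to more powerful inner and outer functions, as a route to lower bounds for circuits of depth three. Letting the outer function be a decision tree gives adaptive tests. \citet{GG} list a lower bound of $(n/k)\log k$ in that model as an open problem. At the other end of the route, \citet{LR} recently constructed constant-depth circuits of optimal size for majority.

A natural model in between is the nondeterministic one, in which the outer function is a DNF with at most $2^m$ terms, each of width at most $m$. A prover supplies $m$ bits of advice, and a verifier performs $m$ local checks that may depend on the advice. This model retains the size and the width of a decision tree of depth $m$, and forgets only how the leaves are arranged. Its complexity is not settled by bounds on circuit size, because a circuit of size $2^m$ may perform exponentially many checks. Does the logarithmic overhead survive nondeterminism? To our knowledge, this question has not been answered.

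We answer it in the negative. For all $n$ and $k$, every symmetric function can be certified at cost
\begin{equation}\label{main}
O\Big(\frac nk\,\sqrt{\log k}\,(\log\log k\cdot\log\log\log k)^{1/4}+\log k\Big).
\end{equation}
Each input has exactly one valid advice string, and the positions that are read do not depend on the advice. For $k=\sqrt n$ the cost is $\sqrt n\,(\log n)^{1/2+o(1)}$, whereas \eqref{lrt} gives order $\sqrt n\log n$ for compositions. We also prove a lower bound. It shows that the overhead is exactly $(\log k)^{1/2+o(1)}$ when $120\sqrt{\log k}\le n/k\le 2^{\sqrt{\log k}}$. In the range given in Theorem~\ref{tradeoff}, it shows that the number of checks times the optimal advice length is of order $(n/k)^2\log k$. We do not obtain a matching lower bound for arbitrary certificates when $n/k$ is larger, for instance when $k=\sqrt n$.

The construction uses the device of \citet{Beh}, who wrote integers as vectors of digits and exploited their Euclidean norms. \citet{CFL} brought this device into communication complexity, in order to test whether numbers written on the foreheads of several players have a prescribed sum. Explicit versions and variants of their protocol appear in \citet{LPS}, \citet{AS} and \citet{LS}. What we add is an amortization. The prover announces one sum for a group that is much larger than any check can read, and the group size balances the cost of announcing against the cost of verifying. The lower bound uses the familiar technique of finding sets of variables that are never read together and exchanging their contents, as in \citet{AM} and \citet{BPRS}, and in the use of buffer variables by \citet{LRT}.

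Section~\ref{formulation} defines the model. Section~\ref{construction} gives the certificates and bounds their cost. Section~\ref{optimality} contains the lower bound and compares it with the construction, and Section~\ref{conclusions} lists what is left open. Two combinatorial lemmas are proved in the Appendix.

\section{Problem formulation}\label{formulation}

Let $[n]:=\{1,\ldots,n\}$, and let $|x|$ be the number of ones in $x\in\cube$. A function of $x$ is \emph{symmetric} if it depends only on $|x|$. In particular, $\MAJ_n(x)=1$ if and only if $|x|\ge n/2$.

A function on $\cube$ is \emph{$k$-local} if it depends only on the coordinates in a designated set of size at most $k$, its \emph{support}. A \emph{check} is a function with values in $\{0,1\}$. A \emph{$(k,m)$-certificate} is a set of the form
\[
A=\{x\in\cube:\ g_1(x)=\cdots=g_m(x)=1\},
\]
where $g_1,\ldots,g_m$ are $k$-local checks. A \emph{$(k,m,b)$-system} for a Boolean function $f$ is a family of at most $2^b$ such certificates whose union is $f^{-1}(1)$. The advice is the name of a certificate, so $b$ is its length. Different certificates may use different checks and different supports.

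We study the two quantities
\begin{align*}
\BB_k(f;m)&:=\inf\{b\ge0:\ f\text{ has a }(k,m,b)\text{-system}\},\\
\NC_k(f)&:=\min_m\ \max\{m,\ \BB_k(f;m)\}.
\end{align*}
Both resources have to be charged. With unlimited advice, $\lceil n/k\rceil$ checks suffice for every function, since the advice can be the input itself.

Let $\CC_k(f)$ be the least $m$ such that $f=h(g_1,\ldots,g_m)$ with $k$-local checks $g_j$ and arbitrary $h$. Let $\DT_k(f)$ be the least depth of a decision tree for $f$ whose queries are $k$-local checks. The accepting leaves of a tree of depth $m$ form a $(k,m,m)$-system. Hence
\begin{equation}\label{chain}
\NC_k(f)\le \DT_k(f)\le \CC_k(f).
\end{equation}

Our upper bounds hold in a more restrictive sense. A \emph{$(k,m,b)$-partition} for a function $Z$ on $\cube$ is a partition of the whole cube into at most $2^b$ cells such that
\begin{enumerate}
\item[(i)] every cell is a $(k,m)$-certificate,
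\item[(ii)] the supports of the $m$ checks are the same for all cells,
\item[(iii)] $Z$ is constant on every cell.
\end{enumerate}
A $(k,m,b)$-partition for the weight $|x|$ yields a $(k,m,b)$-system with disjoint certificates for every symmetric Boolean function.

\subsection{Conventions and notation}

Logarithms are to base 2. We assume that $4\le k\le n$, and we set
\[
L:=n/k,\qquad \ell:=\log k .
\]
Adding checks that always equal one and have empty support does not change a certificate. Thus we may always increase $m$, and a non-integer value of $m$ is to be read as an upper bound on the number of checks. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. Iterated logarithms inside these symbols are taken to be at least 1. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm.

\section{Proposed certificates}\label{construction}

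We first certify sums of arbitrary local integers, and then apply the result twice to the weight of the input.

\subsection{A small number of summands}

Let $\lambda\ge2$ be a real number and $t$ an integer with $2\le t\le\lambda$. Let $Z_1,\ldots,Z_t$ be $s$-local functions with integer values in $[0,2^\lambda)$. Announcing all their values takes about $t\lambda$ bits. We will announce essentially only their sum, and verify it by looking at two summands at a time.

Set $d:=\lceil\lambda/\log t\rceil$, so that $t^d\geq 2^\lambda$. Let $v_a(x)\in\{0,\ldots,t-1\}^d$ be the vector of base-$t$ digits of $Z_a(x)$, least significant first. Adding these vectors without carrying gives
\[
\sigma(x):=\sum_{a=1}^t v_a(x)\ \in\ \Sigma:=\{0,\ldots,t(t-1)\}^d .
\]
This vector determines the sum, because
\begin{equation}\label{recover}
\sum_{a=1}^t Z_a(x)=\sum_{i=1}^d t^{\,i-1}\sigma_i(x).
\end{equation}
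For a claimed value $\tau\in\Sigma$ and $a,c\in[t]$, define the integer
\begin{equation}\label{rdef}
r^\tau_{ac}(x):=\big\langle t\,v_a(x)-\tau,\ t\,v_c(x)-\tau\big\rangle .
\end{equation}
For fixed $\tau$ this function is $2s$-local. Its support is the union of the supports of $Z_a$ and $Z_c$, whatever $\tau$ is. By bilinearity,
\begin{equation}\label{identity}
\sum_{a,c\in[t]} r^\tau_{ac}(x)=\Big\|\sum_{a=1}^t\big(t\,v_a(x)-\tau\big)\Big\|^2=t^2\,\|\sigma(x)-\tau\|^2 .
\end{equation}
So the claim $\sigma(x)=\tau$ is true if and only if the numbers \eqref{rdef} add up to zero.

These numbers are much shorter than the summands. Every coordinate of $t\,v_a(x)-\tau$ has absolute value less than $t^2$. Moreover, $d<\lambda/\log t+1\le2\lambda$ and $t\le\lambda$. Therefore
\begin{equation}\label{sizes}
|r^\tau_{ac}(x)|<d\,t^4,\qquad 2d\,t^4\le4\lambda^5\le\lambda^7,\qquad |\Sigma|\le t^{2d}\le t^2\,2^{2\lambda}.
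\end{equation}

\begin{theorem}\label{group}
The function $Z_1+\cdots+Z_t$ has a $(2s,m,b)$-partition with
\[
m=\binom t2,\qquad b=2\lambda+8t^2\log\lambda .
\]
\end{theorem}

\begin{proof}
Give each $x$ the label
\[
\Lambda(x):=\Big(\sigma(x),\ \big(r^{\sigma(x)}_{ac}(x)\big)_{a,c\in[t]}\Big),
\]
and partition the cube according to the labels. By \eqref{recover}, the sum is constant on each cell. By \eqref{sizes}, the number of cells is at most
\[
t^2\,2^{2\lambda}\,\lambda^{7t^2}\le 2^{2\lambda}\lambda^{8t^2}=2^b .
\]

It remains to describe the cells by local checks. Fix a label $(\tau,(\rho_{ac}))$ that is attained at some point. Applying \eqref{identity} at that point gives $\sum_{a,c}\rho_{ac}=0$. We claim that the corresponding cell equals
\begin{equation}\label{cell}
\{x\in\cube:\ r^\tau_{ac}(x)=\rho_{ac}\ \text{ for all }a,c\in[t]\}.
\end{equation}
By the definition of the label, the cell is contained in \eqref{cell}. Conversely, let $x$ belong to \eqref{cell}. Then \eqref{identity} gives $t^2\|\sigma(x)-\tau\|^2=\sum_{a,c}\rho_{ac}=0$. Hence $\sigma(x)=\tau$, and so $\Lambda(x)=(\tau,(\rho_{ac}))$. This proves the claim.

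For each pair $a<c$, one check can verify the four equations in \eqref{cell} whose indices lie in $\{a,c\}$. It reads only the supports of $Z_a$ and $Z_c$. Since $t\ge2$, these $\binom t2$ checks cover all the equations.
\end{proof}

\subsection{An arbitrary number of summands}

When there are many summands, we treat them in groups of $t$. Larger groups need fewer announced sums, but more pairs.

\begin{theorem}\label{many}
Let $\lambda\geq 2$, and let $Z_1,\ldots,Z_N$ be $s$-local functions with integer values in $[0,2^\lambda)$. For every integer $t$ with $2\le t\le\lambda$, their sum has a $(2s,m,b)$-partition with
\begin{equation}\label{manybound}
m=\Big\lceil\frac Nt\Big\rceil\binom t2,\qquad b=\Big\lceil\frac Nt\Big\rceil\big(2\lambda+8t^2\log\lambda\big).
\end{equation}
Consequently, if $\lambda\ge4$, the sum has a $(2s,m,b)$-partition with
\begin{equation}\label{balanced}
\max\{m,b\}\le 34\Big(N\sqrt{\lambda\log\lambda}+\lambda\Big).
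\end{equation}
\end{theorem}

\begin{proof}
Add zero summands until their number is a multiple of $t$, and split them into $\lceil N/t\rceil$ groups of size $t$. Apply Theorem~\ref{group} to each group and take the common refinement of the partitions. Under refinement the numbers of checks add, and the bounds on the numbers of cells multiply. This proves \eqref{manybound}.

For $\lambda\ge4$, take $t=\lceil\sqrt{\lambda/\log\lambda}\,\rceil$. Then $2\le t\le\lambda$ and $t^2\log\lambda\le4\lambda$. Each group therefore contributes at most $34\lambda$ to $b$ and at most $\lambda$ to $m$. There are at most $N\sqrt{(\log\lambda)/\lambda}+1$ groups, and \eqref{balanced} follows.
\end{proof}

\subsection{Symmetric functions}

If we apply \eqref{balanced} to the weights of blocks of $\lfloor k/2\rfloor$ variables, we already obtain an overhead of $O(\sqrt{\ell\log\ell})$. The factor $\log\ell$ comes from announcing every number $r^\tau_{ac}$. However, \eqref{identity} involves only their sum, and this sum can itself be certified by Theorem~\ref{many}. This leads to the bound \eqref{main}.

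\begin{theorem}\label{upper}
The weight $|x|$ has a $(k,m,b)$-partition with
\begin{equation}\label{upperbound}
\max\{m,b\}=O\Big(L\sqrt\ell\,(\log\ell\cdot\log\log\ell)^{1/4}+\ell\Big).
\end{equation}
In particular, $\NC_k(f)$ satisfies the same bound for every symmetric Boolean function $f$.
\end{theorem}

\begin{proof}
If $\ell$ is bounded by a constant, it suffices to announce and check the weights of $\lceil L\rceil$ blocks of at most $k$ variables. So we may assume that $\ell$ is large. Put
\[
\lambda':=7\log\ell,\qquad \omega:=\sqrt{\lambda'\log\lambda'},\qquad t:=\big\lceil\sqrt{\ell/\omega}\,\big\rceil .
\]
Then $2\le t\le\ell$ and $t^2\omega\le4\ell$. Split the variables into $O(L)$ blocks of size at most $k/4$. Split the blocks into $O(L/t+1)$ groups of $t$, adding empty blocks if necessary.

Fix a group, and let $Z_1,\ldots,Z_t$ be the weights of its blocks. Define $d$, $\sigma$, $\Sigma$ and $r^\tau_{ac}$ as above, with $\lambda=\ell$. Fix $\tau\in\Sigma$. The $t^2$ functions $r^\tau_{ac}+d\,t^4$ are $(k/2)$-local, and by \eqref{sizes} they take integer values in $[0,2^{\lambda'})$. By \eqref{balanced}, their sum has a $(k,m',b')$-partition $\mathcal P_\tau$ with
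\[
\max\{m',b'\}\le34(t^2\omega+\lambda')=O(\ell).
\]
We group the pairs $(a,c)$ in the same way for all $\tau$, so the supports of the checks do not depend on $\tau$.

Keep only those cells of $\mathcal P_\tau$ on which $\sum_{a,c}r^\tau_{ac}=0$. By \eqref{identity}, they partition the set $\{x:\sigma(x)=\tau\}$. As $\tau$ ranges over $\Sigma$, the cells that are kept therefore partition the cube. By \eqref{recover}, the weight of the group is constant on each of them. Each is defined by $O(\ell)$ checks, and by \eqref{sizes} their number is at most $t^2\,2^{2\ell}\,2^{b'}=2^{O(\ell)}$.

The common refinement of these partitions over all groups is a $(k,m,b)$-partition for $|x|$ with
\[
\max\{m,b\}=O\big((L/t+1)\,\ell\big)=O\big(L\sqrt{\ell\omega}+\ell\big).
\]
This is \eqref{upperbound}.
\end{proof}

\begin{remark}\label{barrier}
Fix $\varepsilon>0$ and let $k\to\infty$ with $k\le n^{1-\varepsilon}$. By \eqref{lrt} and Theorem~\ref{upper},
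\[
\CC_k(\MAJ_n)\,/\,\NC_k(\MAJ_n)\ \ge\ (\log k)^{1/2-o(1)} .
\]
Theorem~\ref{upper} also limits the methods available for the middle term of \eqref{chain}. The leaves of a tree of depth $m$ partition the cube into at most $2^m$ sets, each defined by $m$ local checks, on which the function is constant. No argument that uses only this property can prove an overhead larger than $(\log k)^{1/2+o(1)}$ for a symmetric function. This applies, in particular, to an argument that studies a single leaf containing a $2^{-m}$ fraction of the middle layer.
\end{remark}

\section{Optimality for majority}\label{optimality}

The lower bounds in this section allow certificates that overlap and supports that depend on the advice. We first prove an inequality that is valid for all values of the parameters, and then identify the ranges in which the construction meets it.

\subsection{A lower bound on the advice length}

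Consider a $(k,m)$-certificate with $m\ge L$, and set
\[
q:=m/L\ \geq 1.
\]
On average, a variable is read by at most $q$ checks. The \emph{type} of a variable is the set of indices $j\in[m]$ for which it belongs to the support of $g_j$. A variable is \emph{light} if its type has at most $2q$ elements.

\begin{theorem}\label{lower}
Suppose that $\MAJ_n$ has a $(k,m,b)$-system with $m\ge L$. Suppose also that in each certificate the light variables have at most $T$ distinct types. Then
\begin{equation}\label{lowerbound}
b\ \ge\ \frac{L}{24\,q}\,\log\min\Big\{k,\ \frac{n}{4T}\Big\}-\log(2n).
\end{equation}
The assumption on the types always holds with $T=(eL)^{2q}$.
\end{theorem}

\begin{proof}
Let $w:=\lceil n/2\rceil$. The layer $\{x:|x|=w\}$ is a largest layer of the cube, so it has at least $2^n/(2n)$ points. It is covered by at most $2^b$ certificates. Hence one certificate $A$ satisfies
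\begin{equation}\label{large}
\big|\{x\in A:\ |x|=w\}\big|\ \ge\ 2^{n-b}/(2n).
\end{equation}

By Lemma~\ref{separated}, there are $r\ge L/(12q)$ disjoint sets of variables, of a common size $u\ge\min\{k,n/(4T)\}$, such that no check of $A$ reads from two of them. Every point of $A$ has weight at least $w$. Lemma~\ref{exchange} therefore bounds the left-hand side of \eqref{large} by $2^nu^{-r/2}$. Taking logarithms gives
\[
b\ \ge\ \frac r2\log u-\log(2n).
\]
Since $u\ge1$, this implies \eqref{lowerbound}.

For the last assertion, let $h:=\lfloor2q\rfloor$, so that $q\le h\le 2q$. If $h\le m$, the number of subsets of $[m]$ with at most $h$ elements is at most $(em/h)^h\le(eL)^{2q}$. If $h>m$, this number is $2^m\le2^{2q}\le(eL)^{2q}$.
\end{proof}

\subsection{Optimality of the proposed certificates}

The next theorem shows that, within its range, multiplying the number of checks by $q$ divides the optimal advice length by a factor of order $q$.

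\begin{theorem}\label{tradeoff}
Let $m\ge L$ be an integer and $q=m/L$. Suppose that
\begin{equation}\label{range}
L\ge120\,q\qquad\text{and}\qquad 4q\log(eL)\le\ell .
\end{equation}
Then
\begin{equation}\label{tradelow}
\BB_k(\MAJ_n;m)\ \ge\ \frac{L\,\ell}{96\,q}.
\end{equation}
If in addition $q^2\log\ell\le\ell$, then $\BB_k(\MAJ_n;m)\le300\,L\ell/q$. In that case
\[
m\cdot\BB_k(\MAJ_n;m)=\Theta\big((n/k)^2\log k\big).
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{lower} with $T=(eL)^{2q}$. By \eqref{range}, $T\le\sqrt k$, and therefore $n/(4T)\ge L\sqrt k/4\ge\sqrt k$. Again by \eqref{range},
\[
\log(2n)=\ell+\log(2L)\le\frac{5\ell}4\le\frac{L\,\ell}{96\,q}.
\]
So the right-hand side of \eqref{lowerbound} is at least $L\ell/(48q)-L\ell/(96q)$, which proves \eqref{tradelow}.

For the upper bound, suppose first that $q<6$. Announce and check the weights of $\lceil L\rceil\le m$ blocks of at most $k$ variables. The advice length is at most
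\[
\lceil L\rceil\log(k+1)\le4L\ell\le24L\ell/q .
\]

Suppose now that $q\ge6$, and let $t:=\lfloor q/3\rfloor$. Then $2\le t\le\min\{L,\ell\}$, $t\ge q/6$ and $t^2\log\ell\le\ell$. Split the variables into $N\le4L$ blocks of size at most $k/2$. Apply \eqref{manybound} to their weights, with $\lambda=\ell$. Since $\lceil N/t\rceil\le5L/t$, the number of checks is at most $5Lt/2\le m$. The advice length is at most $(5L/t)\cdot10\,\ell\le300L\ell/q$.
\end{proof}

For fixed $q$ and $\varepsilon<1/(4q+1)$, all the conditions of the theorem hold when $n$ is large and $n^{1-\varepsilon}\le k\le n/(120q)$. Letting $q$ grow, we obtain a bound on the overhead.

\begin{corollary}\label{exponent}
If $L\ge120\sqrt\ell$, then
\begin{equation}\label{overhead}
\NC_k(\MAJ_n)\ \ge\ \frac L{20}\,\min\Big\{\sqrt\ell,\ \frac{\ell}{\log(eL)}\Big\}.
\end{equation}
Consequently, as $k\to\infty$, uniformly for $120\sqrt{\log k}\le n/k\le2^{\sqrt{\log k}}$,
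\[
\NC_k(\MAJ_n)=\frac nk\,(\log k)^{1/2+o(1)} .
\]
\end{corollary}

\begin{proof}
Denote the minimum in \eqref{overhead} by $\mu$. In a nonempty certificate for $\MAJ_n$, the checks read at least $n/2$ variables, because the unread ones can be set to zero. Thus $\NC_k(\MAJ_n)\ge L/2$, and this proves \eqref{overhead} when $\mu\le10$.

Let $\mu>10$, and suppose that $\NC_k(\MAJ_n)<L\mu/10$. Then $\BB_k(\MAJ_n;m)<L\mu/10$ for $m:=\lceil L\mu/10\rceil$. For this $m$ we have
\[
1\le q\le\frac{\mu}{10}+\frac1L\le\frac{5\mu}{48},
\]
so \eqref{range} holds. Since $\mu^2\le\ell$, inequality \eqref{tradelow} gives
\[
\BB_k(\MAJ_n;m)\ge\frac{L\ell}{10\mu}\ge\frac{L\mu}{10},
\]
a contradiction. This proves \eqref{overhead}.

If $L\le2^{\sqrt\ell}$ and $\ell$ is large, then $\mu\ge\sqrt\ell/2$. The last assertion now follows from \eqref{overhead} and Theorem~\ref{upper}.
\end{proof}

\subsection{The case of few types}

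The upper limit on $n/k$ in Corollary~\ref{exponent} is needed only to bound the number of types. If the checks read whole blocks of variables, as ours do, then there are few types for every $n$. The certificates of Theorem~\ref{upper} have $O(n/k)$ types. The following corollary allows many more.

\begin{corollary}\label{coarse}
Let $0<\varepsilon\le1$, $\varepsilon\ell\ge1600$ and $L\ge\ell$. Suppose that $\MAJ_n$ has a $(k,m,b)$-system in which each certificate has at most $n/k^{\varepsilon}$ distinct types. Then
\[
\max\{m,b\}\ \ge\ \frac{L\sqrt{\varepsilon\ell}}{10}.
\]
\end{corollary}

\begin{proof}
Suppose not. After adding trivial checks, which leave the types unchanged, we may assume that $m=\lceil L\sqrt{\varepsilon\ell}/10\rceil$. Then $1\le q\le\sqrt{\varepsilon\ell}/9$. With $T=n/k^\varepsilon$, the first logarithm in \eqref{lowerbound} is at least $\varepsilon\ell-2\ge\varepsilon\ell/2$. Also $\log(2n)=1+\ell+\log L\le3L$. Since $\sqrt{\varepsilon\ell}\ge40$, Theorem~\ref{lower} gives
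\[
b\ \ge\ \frac3{16}L\sqrt{\varepsilon\ell}-3L\ \ge\ \frac{L\sqrt{\varepsilon\ell}}{10},
\]
a contradiction.
\end{proof}

\begin{remark}
A deterministic procedure that reads whole blocks cannot achieve the saving of Theorem~\ref{upper}. Divide the variables into $n/s$ blocks of size $s$. Consider a decision tree that computes $|x|$, in which the support of each query is a union of at most $k/s$ blocks. Fix the variables outside one block and choose those inside it uniformly. The answers to the queries that read this block form a prefix-free code that determines its weight. That weight has entropy at least $\frac12\log s$, because each of its values has probability at most $s^{-1/2}$. On a uniform input, each block is therefore read at least $\frac12\log s$ times in expectation. Summing over the blocks shows that the depth is at least $\frac12L\log s$.
\end{remark}

\section{Conclusions}\label{conclusions}

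We have shown that the logarithmic overhead of majority under composition does not survive nondeterminism, even when the advice is unique and the positions that are read are fixed in advance. A sum that is known can be verified from short statistics of pairs of summands, and the cost of announcing it can be shared among many blocks. This lowers the overhead to $(\log k)^{1/2+o(1)}$ for every symmetric function. The exponent is optimal for majority in the range of Corollary~\ref{exponent}, and for all larger $n/k$ among certificates with few types.

Two gaps remain. First, when $k=\sqrt n$, all variables may have different types, and \eqref{overhead} gives only a constant overhead. We do not know whether certificates of that kind can improve on Theorem~\ref{upper}. Second, even in the range of Corollary~\ref{exponent}, the two bounds on $\NC_k(\MAJ_n)$ differ by a factor of $(\log\log k)^{1/4+o(1)}$. Finally, our results do not determine $\DT_k(\MAJ_n)$. By Remark~\ref{barrier}, a proof of the bound asked for by \citet{GG} has to use more about a decision tree than the number of its leaves and the number of checks that define each of them.

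\appendix
\section{Two lemmas}

Given a certificate, we call disjoint sets $U_1,\ldots,U_r\subset[n]$ \emph{separated} if no check has a support that meets two of them.

\subsection{A bound on the number of lightest points}

\begin{lemma}\label{exchange}
Let $A$ be a certificate all of whose points have weight at least $w$. If there are $r$ separated sets, each of size $u\ge1$, then $A$ contains at most $2^nu^{-r/2}$ points of weight $w$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_r$ be the sets. Fix an assignment $z$ to the $n-ru$ variables outside them. Each check now depends on at most one of the sets. Hence the points of $A$ that extend $z$, if there are any, form a product $A_1(z)\times\cdots\times A_r(z)$ with $A_i(z)\subset\{0,1\}^{U_i}$. Let $w_i(z)$ be the least weight in $A_i(z)$.

Let $x\in A$ extend $z$ and have weight $w$. Its restriction to $U_i$ must have weight $w_i(z)$. Otherwise, replacing this restriction by a lightest member of $A_i(z)$ would give a point of $A$ of weight less than $w$. The number of such $x$ is therefore at most
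\[
\prod_{i=1}^r\binom{u}{w_i(z)}\le\Big(\frac{2^u}{\sqrt u}\Big)^r .
\]
Summing over the $2^{n-ru}$ choices of $z$ completes the proof.
\end{proof}

\subsection{A lemma on separated sets}

\begin{lemma}\label{separated}
Consider a $(k,m)$-certificate with $q=m/L\ge1$ whose light variables have at most $T$ distinct types. Then there are at least $L/(12q)$ separated sets, each of size $u:=\min\{k,\lceil n/(4T)\rceil\}$.
\end{lemma}

\begin{proof}
The sizes of the types add up to at most $mk=qn$, so at least $n/2$ variables are light. Place the light variables in a pool, and repeat the following step as long as the pool has at least $n/4$ members. Choose a set $U$ of $u$ variables in the pool that have the same type $J$, which is possible by the pigeonhole principle. Then remove from the pool the set $U$ and the supports of all checks with index in $J$.

A step removes at most $u+2qk\le3qk$ variables, and more than $n/4$ variables have been removed when the process ends. So there are at least $n/(12qk)=L/(12q)$ steps. The chosen sets are disjoint. If the support of a check meets a chosen set, then the index of the check belongs to the type of that set. Its support was therefore removed in that step, and it meets no set chosen later. Thus the sets are separated.
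\end{proof}

\end{document}
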